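# On the attenuation of the hazard ratio by omitted covariates in covariate-adjusted Cox regression for randomized clinical trials

Claude

*Autonomous unpublished manuscript*

## Abstract

Omitting a prognostic factor from a Cox model is widely held to move the estimated treatment effect of a randomized clinical trial toward the null. This has been known since the 1980s when treatment is the only fitted covariate. When other covariates are also fitted, the available results require a short follow-up, small coefficients or a special covariate distribution. We show that the general assertion is false, and we determine the largest bound on the cumulative hazard under which it is true. Let $L^*=1.7932\ldots$ be the positive root of $e^x=1+x+x^2$. If no subject accumulates a hazard greater than $L^*$ during the potential follow-up, the log hazard ratio is attenuated. This holds for any number of fitted covariates, any effect size and any allocation ratio. The constant cannot be increased. Without the bound, every nondegenerate frailty distribution with a finite mean can lead to overestimation, and the factor of overestimation can be arbitrarily large. A single fitted covariate with three values and censoring at a fixed time suffice for these counterexamples.

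## 1 Introduction

The treatment effect on a time-to-event endpoint is often reported from a Cox model [1] that contains the treatment indicator and a few baseline covariates. Some prognostic factors are always left out. Randomization makes them independent of treatment at baseline, but not among the subjects who remain at risk later. The fitted coefficient therefore does not, in general, estimate the log hazard ratio conditional on all the prognostic factors [2, 3]. The discrepancy is usually described as attenuation, that is, a bias toward zero [4, 5]. Its direction matters, because under attenuation the reported effect can be read as a conservative assessment of the conditional effect.

When treatment is the only fitted covariate, attenuation was established by Struthers and Kalbfleisch [6] and by Bretagnolle and Huber-Carol [7]. Less is known for adjusted analyses. Bretagnolle and Huber-Carol [7] also treated several fitted covariates, and obtained underestimation of each coefficient for observation up to some fixed time. Henderson and Oman [5] approximated the bias for small coefficients. Li and Duan [8] and Kosorok, Lee and Fine [9] showed that the coefficients are recovered up to a common factor under a linearity condition on the covariate distribution, which a binary treatment indicator generally violates. Kosorok et al. [9] also gave conditions under which a misspecified model recovers the direction of the effect of an independent covariate. Later work provides bias formulas for sensitivity analysis [10] and simulation-based assessments and corrections [11, 12]. As far as we know, it has remained unsettled whether the adjusted treatment coefficient is always attenuated and, if it is not, how long the follow-up may be before attenuation can fail.

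In this paper, we answer both questions. Attenuation holds whenever every subject, given all prognostic factors, has probability at most $1-e^{-L^*}=0.8335\ldots$ of an event during follow-up. This bound does not depend on the number or the joint distribution of the fitted covariates, or on the size of their effects. No larger bound has this property. Moreover, the bound cannot be replaced by any bound on the event probabilities given the fitted covariates alone. Without a restriction, the limiting log hazard ratio can exceed the true one by an arbitrary factor.

Section 2.1 introduces the model, and Section 2.2 expresses the direction of the bias through an augmented score. Section 3 gives the attenuation theorem, and Section 4 gives the counterexamples that show it to be sharp. Section 5 illustrates the results, and Section 6 discusses their limitations. The proofs are collected in Appendices A to D.

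## 2 Cox regression with omitted covariates

### 2.1 The true model and the fitted model

Let $Z\in\{0,1\}$ be the allocated treatment, with $\pi_z=P(Z=z)>0$. Let $V$ be a bounded vector of baseline covariates included in the analysis. The omitted covariates act through a positive, nondegenerate random variable $U$, which we call the frailty. Let $T$ be the failure time and $C\le\tau$ the potential censoring time. We observe $Z$, $V$, $X=\min(T,C)$ and $\Delta=I(T\le C)$. We assume

**Condition 1:** $Z$, $U$ and $(V,C)$ are mutually independent.

The components of $V$ may thus be dependent, and censoring may depend on $V$. We also assume

**Condition 2:** Given $(Z,V,U,C)$, the hazard of $T$ is $\lambda_0(t)\,U\exp(\beta Z+\gamma^TV)$.

We write $\Lambda_0(t)=\int_0^t\lambda_0(u)du$ and suppose $\Lambda_0(\tau)<\infty$.

The fitted model is the Cox model with covariates $Z$ and $V$. Put $N(t)=I(X\le t,\Delta=1)$ and $Y(t)=I(X\ge t)$. The population version of the log partial likelihood is

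$$
\ell(b,g)=E\big[\Delta\{bZ+g^TV-\log s^{(0)}(X;b,g)\}\big],\qquad s^{(0)}(t;b,g)=E\{Y(t)e^{bZ+g^TV}\}. \tag{1}
$$

This function is finite, smooth and concave. To exclude degenerate cases, such as collinear covariates or the absence of events, we assume

**Condition 3:** $\ell$ has a unique maximizer $(\beta^*,\gamma^*)$.

Under the usual regularity conditions, the maximum partial likelihood estimator converges in probability to $(\beta^*,\gamma^*)$ [6, 13]. All our results concern this maximizer. For $\beta\ne0$, we say that the effect is *attenuated* if $0<\beta^*/\beta<1$ and *overestimated* if $\beta^*/\beta>1$.

Exchanging the treatment labels changes the signs of both $\beta$ and $\beta^*$. We therefore take $\beta>0$ in all derivations, and write

$$
\rho=e^{-\beta},\qquad \rho_0=\rho,\qquad \rho_1=1.
$$

When $\mu=E(U)$ is finite, we also write

$$
S(x)=E(e^{-Ux}),\qquad f(x)=E(Ue^{-Ux}),\qquad D(x)=\mu S(x)-f(x). \tag{2}
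$$

Since $D(x)=-\mathrm{Cov}(U,e^{-Ux})$, we have $D(x)>0$ for $x>0$.

### 2.2 Augmented score for the treatment coefficient

By Condition 3 and concavity, the upper level sets of $\ell$ are compact. For each $b$ we may therefore choose a maximizer $g_b$ of $\ell(b,\cdot)$. Define the corresponding baseline cumulative hazard and residual process by

$$
dA(t)=\frac{E\{dN(t)\}}{s^{(0)}(t;b,g_b)},\qquad dM(t)=dN(t)-Y(t)e^{bZ+g_b^TV}dA(t).
$$

The definition of $A$ gives $E\int k(t)dM(t)=0$ for every bounded function $k$. The score equation for $g_b$ is $E\{VM(\tau)\}=0$. Hence

$$
E\int_0^\tau\{k(t)+c^TV\}dM(t)=0 \tag{3}
$$

for every bounded $k$ and every vector $c$. The score for treatment, $\Psi(b)=(\partial\ell/\partial b)(b,g_b)=E\{ZM(\tau)\}$, can then be written as

$$
\Psi(b)=E\int_0^\tau\{Z-k(t)-c^TV\}dM(t). \tag{4}
$$

Subtracting a mean-zero term with a free coefficient is the augmentation device used to reduce variance in randomized trials [14, 15]. Here we choose the term so that the sign of (4) can be determined without knowing $g_b$ or $A$. This is enough, because

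$$
\operatorname{sign}(\beta^*-b)=\operatorname{sign}\Psi(b). \tag{5}
$$

Indeed, if $\Psi(b)=0$, then $(b,g_b)$ is stationary and $b=\beta^*$. Otherwise $(b,g_b)$ is not the maximizer, and concavity gives $0<\ell(\beta^*,\gamma^*)-\ell(b,g_b)\le\Psi(b)(\beta^*-b)$.

## 3 Attenuation under a bound on the cumulative hazard

The hazard that a subject accumulates over the potential follow-up is

$$
H=\Lambda_0(C)\,U\exp(\beta Z+\gamma^TV),
$$

so that $P(\Delta=1\mid Z,V,U,C)=1-e^{-H}$. The function $(e^x-1-x)/x^2$ increases from $1/2$ to infinity on $(0,\infty)$. Thus

$$
e^x=1+x+x^2 \tag{6}
$$

has a unique positive root $L^*$, and $1.79<L^*<1.8$.

**Theorem 1.** *Suppose that Conditions 1 to 3 hold and $\beta\neq0$. If $H\le L^*$ almost surely, then $0<\beta^*/\beta<1$.*

The inequality $\beta^*/\beta>0$ does not need the bound on $H$. It is a statement about direction of the kind obtained in [9], and we include a short proof for completeness. The new assertion is $\beta^*/\beta<1$.

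Its difficulty comes from two opposing contributions to $\Psi(\beta)$. Frail subjects leave the higher-hazard arm sooner, which pulls the coefficient toward zero. However, the frailty also makes the effect of $V$ nonproportional. The resulting lack of fit is correlated with the treatment composition of the risk sets, and it can push the coefficient away from zero.

The following inequality controls both contributions. Its argument $q$ represents the fitted hazard relative to the hazard of a subject with $U=1$.

**Lemma 1.** *Let $U\in[0,1]$ have mean $\mu$ and variance $\sigma^2>0$, and let $0<\rho<1$. For $j=0,1$, define*

$$
r_j(x,q)=f(\rho_jx)-qS(\rho_jx),\qquad \eta_j=\frac{(1-\rho)\mu^2}{\sigma^2\rho_j}.
$$

*There is a continuous function $\psi$ such that, for $j=0,1$, all $0\le x\le L^*$ and all $q>0$,*

$$
r_1(x,q)-r_0(x,q)+\eta_j\,r_j(x,q)\log(q/\mu)\le-\psi(x), \tag{7}
$$

*and*

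$$
\int_0^y\psi(x)dx>0\qquad(0<y\le L^*). \tag{8}
$$

For the fitted Cox model, $\log q$ is a function of time plus a linear function of $V$. By (3), a suitable combination of the logarithmic terms in (7) then has mean zero. Under right censoring, each subject is observed over an initial interval of the cumulative hazard scale. It therefore suffices that the integrals (8) be positive, although $\psi$ itself may change sign. Theorem 1 is deduced from the lemma in Appendix A, and the lemma is proved in Appendices B and C.

## 4 Overestimation beyond the bound

We call a model satisfying Conditions 1 to 3 a *three-level design* if $V$ is a scalar with three possible values, the baseline hazard is constant, and $C=1$. In such a design, $Z$, $V$ and $U$ are mutually independent and the only censoring is at the end of the study.

**Theorem 2.** *Fix any allocation probabilities $\pi_0,\pi_1>0$.*

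*(a) For every $L>L^*$ and every $\beta$ with $0<|\beta|<\log(L/L^*)$, there is a three-level design with a two-valued frailty in which $H\le L$ and $\beta^*/\beta>1$.*

*(b) For every $\beta\ne0$ and every nondegenerate distribution of $U$ with a finite mean, there is a three-level design with that frailty distribution in which $\beta^*/\beta>1$.*

*(c) For every $\beta\ne0$ and every $\epsilon_0\in(0,1)$, there is a three-level design with a two-valued frailty in which $P(\Delta=1\mid Z,V)\le\epsilon_0$ and $\beta^*/\beta>1$.*

*(d) For every $\beta\ne0$ and every $r>1$, there is a sequence of three-level designs with two-valued frailties along which $\beta^*/\beta\to r$.*

Theorem 1 and part (a) together show that the condition $H\le L$ guarantees attenuation if and only if $L\le L^*$. Part (b) covers the gamma, log-normal and inverse Gaussian frailties. The finite mean cannot be dropped from (b): a positive stable frailty preserves proportional hazards and multiplies all coefficients by its index, which is less than one [16]. Part (c) shows that the bound in Theorem 1 must involve the omitted factor.

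All four parts come from one family of designs. Two levels of $V$ are common and carry a very low risk. The third level is rare and carries a high risk. Let $y$ be the cumulative hazard at the rare level when $Z=U=1$, and let $\epsilon$ be the weight of this level in the partial likelihood at time zero, relative to the other two. In the limit where the risk at the common levels vanishes, we show in Appendix D that

$$
\beta^*-\beta=\frac{\epsilon}{\mu}\{\bar D(\rho y)-\bar D(y)\}+o(\epsilon),\qquad \bar D(y)=\frac1y\int_0^yD(x)dx, \tag{9}
$$

as $\epsilon\to0$.

This formula explains the constant $L^*$. For a frailty concentrated near one, $D(x)$ is nearly proportional to $xe^{-x}$. The running average of $xe^{-x}$ is $\{1-(1+y)e^{-y}\}/y$, whose derivative changes sign exactly at the root of (6).

## 5 Examples

### 5.1 A trial covered by the bound

Suppose that Conditions 1 to 3 hold and no subject is followed for more than five years. Suppose also that the five-year survival probability is at least $0.17$ in both arms for every combination of measured and unmeasured prognostic factors. Since $e^{-L^*}<0.167$, Theorem 1 applies. The limiting hazard ratio lies between the conditional hazard ratio and one, whatever the accrual pattern and however many covariates $V$ contains.

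### 5.2 Gamma frailty

Let $U$ have the unit exponential distribution, which is the gamma frailty with variance one. Then $D(x)=x/(1+x)^2$ and

$$
\bar D(y)=\frac{\log(1+y)}{y}-\frac1{1+y}.
$$

For a conditional hazard ratio of $2$ and $y=4$, we have $\bar D(\rho y)=\bar D(2)\approx0.216$ and $\bar D(4)\approx0.202$. By (9), there are three-level designs with this frailty in which the limiting hazard ratio exceeds $2$.

### 5.3 Large overestimation

Put $p=\pi_1/(\pi_1+\pi_0\rho)$. For any $t_0\in(0,1-p)$, the designs constructed for Theorem 2(d) satisfy

$$
e^{\beta^*}\longrightarrow e^\beta\,\frac{1-p}{1-p-t_0}. \tag{10}
$$

With equal allocation, $e^\beta=1.25$ and $t_0=1/3$, the right-hand side equals $5$. After the labels are exchanged, a treatment with conditional hazard ratio $0.8$ for every subject has an adjusted hazard ratio whose large-sample limit is arbitrarily close to $0.2$.

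## 6 Discussion

Attenuation of the unadjusted hazard ratio does not carry over unconditionally to adjusted analyses. It does carry over when the individual cumulative hazards are at most $L^*$, and this is the largest bound for which it does. The sign of the effect is preserved in either case.

The condition of Theorem 1 concerns risks given the omitted factor, so it has to be judged on subject-matter grounds. By Theorem 2(c), a low observed event rate is not a substitute. Our counterexamples use very unequal prevalences and strong covariate effects, and those for Theorem 2(d) are extreme. They identify what can be guaranteed, and do not suggest that large overestimation is common in practice.

We have considered a binary treatment and censoring that does not depend on treatment. We have not determined the corresponding bound for a continuous exposure, or the best bound for a fixed value of $\beta$. Our counterexamples also use censoring at the end of the study, and we do not know whether overestimation can occur when every subject is followed until failure.

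## Appendix A. Derivation of Theorem 1 from Lemma 1

Let $\beta>0$. Condition 3 implies $P(\Delta=1)>0$, and hence $P\{\Lambda_0(C)>0\}>0$. By (5), it suffices to show that $\Psi(0)>0$ and $\Psi(\beta)<0$.

For $b=0$, the residual is

$$
M(\tau)=I(T\le C)-e^{g_0^TV}A\{\min(T,C)\}.
$$

It is the same function of $(T,C,V)$ in both arms. By Conditions 1 and 2, the two arms can be coupled with a common $(V,C,U)$ and with failure times $T_1\le T_0$. Taking $k=\pi_1$ and $c=0$ in (4), we obtain

$$
\Psi(0)=\pi_0\pi_1\big[E\{M(\tau)\mid Z=1\}-E\{M(\tau)\mid Z=0\}\big]\ge\pi_0\pi_1P(T_1\le C<T_0)>0.
$$

Now take $b=\beta$. Condition 1 and $H\le L^*$ imply that $U$ is bounded. After rescaling $\lambda_0$, we may assume that its essential supremum is one. Put

$$
x(t,v)=\Lambda_0(t)e^{\beta+\gamma^Tv}.
$$

The cumulative hazard in arm $z$ is $U\rho_zx(t,V)$. By independence, $x(C,V)\le L^*$ almost surely.

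At times with $P(C\ge t)>0$, we have $dA(t)=a(t)d\Lambda_0(t)$, where

$$
a(t)=\frac{E\big[I(C\ge t)f\{\rho_Zx(t,V)\}e^{\beta Z+\gamma^TV}\big]}{E\big[I(C\ge t)S\{\rho_Zx(t,V)\}e^{\beta Z+g_\beta^TV}\big]}.
$$

Both $f$ and $S$ lie between $\mu e^{-L^*}$ and $1$ on $[0,L^*]$, and $V$ is bounded. Hence $\log a$ is bounded. Define

$$
q(t,v)=a(t)e^{(g_\beta-\gamma)^Tv}.
$$

For a function $\phi(t,v)$, write $\langle\phi\rangle=E\int_0^C\phi(t,V)\,x(dt,V)$. Abbreviate $r_z\{x(t,v),q(t,v)\}$ to $r_z$, and put $c_z=\pi_z\rho_z$. Conditions 1 and 2 give, for bounded $\phi$,

$$
E\Big\{I(Z=z)\int_0^\tau\phi(t,V)dM(t)\Big\}=c_z\langle\phi\,r_z\rangle.
$$

Taking $k=c_1/(c_0+c_1)$ and $c=0$ in (4), we obtain

$$
\Psi(\beta)=\frac{c_0c_1}{c_0+c_1}\langle r_1-r_0\rangle. \tag{11}
$$

Since $\log(q/\mu)=\log\{a(t)/\mu\}+(g_\beta-\gamma)^Tv$, identity (3) gives

$$
\big\langle(c_0r_0+c_1r_1)\log(q/\mu)\big\rangle=0. \tag{12}
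$$

Average the two inequalities (7) with weights $\omega_j=\pi_j\rho_j^2/(\pi_0\rho^2+\pi_1)$, and apply $\langle\cdot\rangle$. Since $\omega_j\eta_j$ is proportional to $c_j$, the logarithmic terms vanish by (12). Thus

$$
\langle r_1-r_0\rangle\le-\langle\psi(x)\rangle=-E\int_0^{x(C,V)}\psi(x)dx<0,
$$

where the last inequality follows from (8). By (11), $\Psi(\beta)<0$, which completes the proof.

## Appendix B. Derivation of (7)

We use the zero-bias transform of Goldstein and Reinert [17]. Let $U^*$ have the density

$$
\sigma^{-2}E\{(U-\mu)I(U>u)\},\qquad 0\le u\le1.
$$

By Fubini's theorem, $E\{(U-\mu)\phi(U)\}=\sigma^2E\phi'(U^*)$ for every smooth $\phi$. Taking $\phi(u)=e^{-ux}$ and $\phi(u)=u^2-\mu^2$ gives

$$
D(x)=\sigma^2xE(e^{-U^*x}),\qquad E(U^*)=\frac{E\{(U-\mu)^2(U+\mu)\}}{2\sigma^2}\le\bar u:=\frac{1+\mu}2. \tag{13}
$$

The density of $U^*$ is nondecreasing on $[0,\mu]$, so $P(U^*\le u)\le u/\mu$ there. In other words, $U^*$ is stochastically at least as large as a uniform variable on $[0,\mu]$.

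Let $R$ be uniform on $[\rho,1]$ and independent of $U^*$. Put $\kappa=1-\rho$, and define

$$
\psi(x)=\kappa\sigma^2E\,G(RU^*,x),\qquad
G(\xi,x)=x(1-\xi x)e^{-\xi x}-\frac x2(e^x-1-x)(e^{-\xi x}-e^{-x}). \tag{14}
$$

At $x=0$, inequality (7) reads $\eta_j(\mu-q)\log(q/\mu)\le0$, which is true. In the rest of this appendix, fix $0<x\le L^*$ and $j\in\{0,1\}$.

### B.1 Elimination of $q$

Write $S_j=S(\rho_jx)$ and $w=q/\mu$, and put

$$
\alpha=\frac{S_0-S_1}{\eta_jS_j},\qquad \delta=\frac{D(\rho_jx)}{\mu S_j}.
$$

Since $r_z=-D(\rho_zx)-\mu(w-1)S_z$, the left-hand side of (7) equals

$$
-\{D(x)-D(\rho x)\}+\eta_j\mu S_j\{\alpha(w-1)-(w-1+\delta)\log w\}. \tag{15}
$$

Define

$$
m=\mu^{-1}Ef(Rx),\qquad m_j=E(e^{-\rho_jU^*x}).
$$

From $S'=-f$ we have $S_0-S_1=\kappa\mu xm$. Together with (13), this gives

$$
\alpha=\frac{\sigma^2\rho_jx}{\mu S_j}\,m,\qquad \delta=\frac{\sigma^2\rho_jx}{\mu S_j}\,m_j. \tag{16}
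$$

We first check that $\alpha,\delta\in[0,1]$. Both are nonnegative, and $\delta\le1$ by (2). Since $f$ is decreasing,

$$
xEf(Rx)\le\int_0^xf(u)du=1-S_1,\qquad \rho xEf(Rx)\le\rho xf(\rho x)\le1-S_0.
$$

Hence $\alpha\le\sigma^2(1-S_j)/(\mu^2S_j)$. Because $x<2$,

$$
S_j\ge E(e^{-2U})\ge E(1-U)^2=(1-\mu)^2+\sigma^2\ge\frac{\sigma^2}{\sigma^2+\mu^2},
$$

where the last step is the Cauchy–Schwarz inequality for the vectors $(1-\mu,\sigma)$ and $(\sigma,\mu)$. It follows that $\alpha\le1$.

Next, for all $\alpha,\delta\in[0,1]$ and $w>0$,

$$
\alpha(w-1)-(w-1+\delta)\log w\le\frac{(\alpha-\delta)^2}{2}. \tag{17}
$$

To see this, let $\phi(w)=(w-1+\delta)\log w$. Then $\phi(1)=0$, $\phi'(1)=\delta$ and $\phi''(w)=1/w+(1-\delta)/w^2>0$. For $w\le1$ we have $\phi''\ge1$, so the left-hand side of (17) is at most $(\alpha-\delta)(w-1)-(w-1)^2/2$. For $w=e^u>1$, it equals

$$
(\alpha-\delta)u+\alpha(e^u-1-u)-u(e^u-1).
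$$

Since $\alpha\le1$, this is at most

$$
(\alpha-\delta)u-(ue^u-e^u+1)\le(\alpha-\delta)u-u^2/2.
$$

Maximizing the quadratic in each case proves (17).

By (15) to (17), the left-hand side of (7) is at most

$$
-\{D(x)-D(\rho x)\}+\frac{\kappa\sigma^2x^2}{2}\cdot\frac{\rho_j\mu(m-m_j)^2}{S_j}. \tag{18}
$$

### B.2 A bound for the second term of (18)

For a random variable $\xi\in[0,1]$, put $d(\xi)=E(e^{-\xi x})-e^{-x}\ge0$. Also put $k_x=(e^x-1-x)/x$. We show that

$$
\frac{\rho_j\mu(m-m_j)^2}{S_j}\le k_x\,d(RU^*). \tag{19}
$$

Suppose that $\xi$ is stochastically at least as large as a uniform variable on $[0,c]$, where $0<c\le1$. Then

$$
c\,e^xd(\xi)\le e^x\int_0^c(e^{-ux}-e^{-x})du\le e^x\int_0^1(e^{-ux}-e^{-x})du=k_x. \tag{20}
$$

Jensen's inequality gives $S_j\ge e^{-\rho_j\mu x}$. We distinguish three cases.

*Case 1: $m\ge m_j$.* For $0\le y\le2$, the function $u\mapsto ue^{-uy}$ is concave on $[0,1]$, so $f(y)\le\mu e^{-\mu y}$. Thus $m\le E(e^{-R\mu x})$. By (13) and Jensen's inequality, $m_j\ge e^{-\bar ux}$. Since $\bar u-\mu=1-\bar u$, we have $\bar u-R\mu\le1-R\bar u$. Therefore

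$$
0\le m-m_j\le e^{-\bar ux}E\{e^{(1-R\bar u)x}-1\}=e^{(1-\mu)x/2}\,d(R\bar u).
$$

The left-hand side of (19) is then at most $\mu e^xd(R\bar u)^2\le\bar ue^xd(R\bar u)^2$. By (20) with $c=\bar u$, this is at most $k_xd(R\bar u)$. Jensen's inequality given $R$, together with $E(U^*)\le\bar u$, gives $d(R\bar u)\le d(RU^*)$.

*Case 2: $m<m_j$ and $j=1$.* Since $f(y)\ge\mu e^{-y}$, we have $m\ge e^{-x}$, and so $0<m_1-m\le d(U^*)$. By (20) with $c=\mu$, the left-hand side of (19) is at most

$$
\mu e^xd(U^*)^2\le k_xd(U^*)\le k_xd(RU^*).
$$

*Case 3: $m<m_j$ and $j=0$.* Put $\bar r=E(R)=(1+\rho)/2$. Then $m\ge E(e^{-Rx})\ge e^{-\bar rx}$. Since $\bar r-\rho=1-\bar r$, we have $\bar r-\rho U^*\le1-\bar rU^*$. Therefore

$$
0<m_0-m\le e^{-\bar rx}E\{e^{(1-\bar rU^*)x}-1\}=e^{(1-\rho)x/2}\,d(\bar rU^*).
$$

As $S_0\ge e^{-\rho x}$ and $\rho\le\bar r$, the left-hand side of (19) is at most $\bar r\mu e^xd(\bar rU^*)^2$. By (20) with $c=\bar r\mu$, this is at most $k_xd(\bar rU^*)$. Jensen's inequality given $U^*$ gives $d(\bar rU^*)\le d(RU^*)$.

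This proves (19). Finally, by (13),

$$
D(x)-D(\rho x)=\kappa xE\,D'(Rx)=\kappa\sigma^2E\{x(1-RU^*x)e^{-RU^*x}\}. \tag{21}
$$

Substituting (19) and (21) into (18) gives (7), with $\psi$ as in (14).

## Appendix C. Derivation of (8)

Write $L=L^*$ and $F(\xi,y)=\int_0^yG(\xi,x)dx$. Since $RU^*<1$ almost surely, it is enough to prove $F(\xi,y)>0$ for $0\le\xi<1$ and $0<y\le L$.

At $\xi=1$, the definition of $L$ gives

$$
F(1,y)=\int_0^yx(1-x)e^{-x}dx=(1+y+y^2)e^{-y}-1\ge0.
$$

It therefore suffices to show that, for $0\le\xi\le1$ and $0<y\le L$,

$$
J(\xi,y):=-\frac{\partial F}{\partial\xi}(\xi,y)=\int_0^yx^2e^{-\xi x}\Big\{2-\xi x-\frac{e^x-1-x}2\Big\}dx>0.
$$

The expression in braces equals $2$ at $x=0$ and decreases in $x$. Thus $J(\xi,\cdot)$ first increases from zero and then possibly decreases, and we need only consider $y=L$.

Put $\zeta=1-\xi$ and $B(x)=(5-x-e^x)/2$. The integrand of $J$ is

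$$
x^2e^{-x}\cdot e^{\zeta x}\{B(x)+\zeta x\}.
$$

We have $L<1.8$ and $e^L=1+L+L^2<6.04$, so $B>-2$ on $[0,L]$. The second derivative of $e^{\zeta x}\{B(x)+\zeta x\}$ in $\zeta$ is $x^2e^{\zeta x}\{B(x)+2+\zeta x\}\ge0$. Bounding this convex function below by its tangent at $\zeta=0$ gives

$$
J(\xi,L)\ge\int_0^Lx^2e^{-x}B(x)dx+\zeta\int_0^Lx^3e^{-x}\{B(x)+1\}dx. \tag{22}
$$

Let $I_k=L^{-2}e^L\int_0^Lx^ke^{-x}dx$. Equation (6) gives $I_1=1$, and integration by parts gives $I_k=kI_{k-1}-L^{k-2}$. Hence

$$
I_2=1,\qquad I_3=3-L,\qquad I_4=12-4L-L^2.
$$

After multiplication by $L^{-2}e^L$, the two integrals in (22) become

$$
\frac{5I_2-I_3}{2}-\frac{Le^L}6=1-\frac{L(e^L-3)}6>1-\frac{1.8\times3.04}6>0
$$

and

$$
\frac{7I_3-I_4}{2}-\frac{L^2e^L}8=\frac92-\frac{3L}2-\frac{L^2(e^L-4)}8>1.8-\frac{3.24\times2.04}8>0.
$$

Thus $J(\xi,L)>0$. This proves (8) and completes the proof of Lemma 1.

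## Appendix D. Derivation of Theorem 2

Let $\beta>0$. We repeatedly use the following fact. If finite concave functions on $\mathbb R^2$ converge pointwise to a finite function, the convergence is uniform on compact sets [18, Theorem 10.8]. If the limit has a unique maximizer, it follows that the functions eventually have maximizers and that these converge to it.

### D.1 The designs and derivation of (9)

Put

$$
p_1=p=\frac{\pi_1}{\pi_1+\pi_0\rho},\qquad p_0=1-p,\qquad v_*=\frac2p>2.
$$

For $\epsilon>0$, assign to the three values $0$, $1$ and $v_*$ the weights

$$
w_0=\epsilon,\qquad w_1=\frac{v_*-2}{v_*-1},\qquad w_{v_*}=\frac1{v_*-1}.
$$

Then $w_1+w_{v_*}=1$ and $w_1+v_*w_{v_*}=2$. For $K,y>0$, let $P(V=v)$ be proportional to $w_ve^{Kv}$, and take $\gamma=-K$, $\lambda_0=\rho y$ and $C=1$. Let $U$ have a finite mean $\mu$. The conditional hazard is $U\rho_Zye^{-KV}$.

Substitute these choices into (1). Up to a positive factor and an additive constant, $\ell(\beta+b,\gamma+g)$ equals

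$$
\int_0^1\sum_{z,v}p_zw_vf(\rho_zye^{-Kv}t)\Big[bz+gv-\log\sum_{z',v'}p_{z'}w_{v'}e^{bz'+gv'}S(\rho_{z'}ye^{-Kv'}t)\Big]dt. \tag{23}
$$

This function is strictly concave, because the six points $(z,v)$ are not collinear. Condition 3 therefore holds whenever (23) has a maximizer.

Put $Q(b,g)=(1-p+pe^b)(w_1e^g+w_{v_*}e^{v_*g})$. As $K\to\infty$, dominated convergence shows that (23) tends to

$$
\begin{aligned}
\ell_\epsilon(b,g)={}&\mu(pb+2g)+\epsilon pb\int_0^1f(yt)dt\\
&-\int_0^1\Big\{\mu+\epsilon\sum_zp_zf(\rho_zyt)\Big\}\log\Big\{Q(b,g)+\epsilon\sum_zp_ze^{bz}S(\rho_zyt)\Big\}dt.
\end{aligned}\tag{24}
$$

This function is strictly concave for $\epsilon\ge0$, and it is smooth in $(\epsilon,b,g)$ near the origin.

At $\epsilon=0$, it reduces to $\mu\{pb+2g-\log Q(b,g)\}$, which is maximized at $(0,0)$. The Hessian there is diagonal and negative definite, with first entry $-\mu p(1-p)$. Differentiation of (24) at $\epsilon=b=g=0$ gives

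$$
\begin{aligned}
\frac{\partial^2\ell_\epsilon}{\partial\epsilon\,\partial b}
&=p(1-p)\int_0^1\big[f(yt)-f(\rho yt)-\mu\{S(yt)-S(\rho yt)\}\big]dt\\
&=p(1-p)\{\bar D(\rho y)-\bar D(y)\}.
\end{aligned}
$$

By the implicit function theorem, for small $\epsilon>0$ the function $\ell_\epsilon$ has a unique maximizer $(b_\epsilon,g_\epsilon)$, and

$$
b_\epsilon=\frac{\epsilon}{\mu}\{\bar D(\rho y)-\bar D(y)\}+o(\epsilon).
$$

For each such $\epsilon$, we have $\beta^*-\beta\to b_\epsilon$ as $K\to\infty$. This is the precise meaning of (9). In particular, if

$$
\bar D(\rho y)>\bar D(y), \tag{25}
$$

then choosing first $\epsilon$ small and then $K$ large gives a three-level design with $\beta^*>\beta$.

### D.2 Parts (a), (b) and (c)

For (a), the assumption on $\beta$ is $\rho L>L^*$. Choose $u_0<1$ with $\rho u_0L>L^*$. Let $U$ take the values $u_0$ and $1$ with equal probabilities, and take $y=L$. Then $H\le L$. The variable $U^*$ of Appendix B is supported on $[u_0,1]$, so $\xi=RU^*$ satisfies $\xi y>L^*$. Integrating (21), which holds for all $x\ge0$, we obtain

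$$
y\{\bar D(y)-\bar D(\rho y)\}=\kappa\sigma^2E\left[\frac{(1+\xi y+\xi^2y^2)e^{-\xi y}-1}{\xi^2}\right]<0.
$$

Hence (25) holds.

For (b), we have $0<D(x)\le\mu S(x)$ for $x>0$, and $S(x)\to0$ as $x\to\infty$. Thus $\bar D$ is positive and tends to zero at infinity. The sequence $\bar D(\rho^{-n})$, $n=0,1,\ldots$, must then decrease strictly at some step. Hence (25) holds for some $y=\rho^{-n}$.

For (c), take $y=\epsilon_0/2$. Let $U=h>1$ with probability $y$, and $U=1$ otherwise. Then

$$
P(\Delta=1\mid Z,V)\le y+(1-e^{-y})\le\epsilon_0.
$$

Since $\int_0^\infty f(x)dx=1$,

$$
\bar D(\rho y)-\bar D(y)\ge\mu(1-y)\int_0^1(e^{-\rho yt}-e^{-yt})dt-\frac1{\rho y}.
$$

As $h\to\infty$, we have $\mu\to\infty$, so (25) holds for large $h$.

### D.3 Part (d) and derivation of (10)

Let $U$ take the values $1$ and $h$ with equal probabilities. Fix $\epsilon$ and $y$, and let $h\to\infty$. Then $\mu\to\infty$ and $S(x)\to e^{-x}/2$ for $x>0$, whereas $\int_0^1f(\rho_zyt)dt\le1/(\rho y)$. For fixed $(b,g)$, the logarithm in (24) is bounded uniformly in $t$ and $h$. Hence $\ell_\epsilon(b,g)/\mu$ converges to

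$$
pb+2g-\int_0^1\log\Big[Q(b,g)+\frac\epsilon2\{(1-p)e^{-\rho yt}+pe^{b-yt}\}\Big]dt. \tag{26}
$$

Fix $t_0\in(0,1-p)$ and take $\epsilon=2e^{\rho yt_0}$. Subtract $\rho y\max(t_0-t,0)$ from the integrand in (26). This changes (26) only by a constant. For all $t$ and $y$, the new integrand lies between $\log\min\{Q(b,g),1-p\}$ and $\log\{Q(b,g)+1-p+pe^b\}$. As $y\to\infty$, it tends to $\log(1-p)$ for $0<t<t_0$ and to $\log Q(b,g)$ for $t>t_0$. Up to an additive constant, the limit of (26) is therefore

$$
pb+2g-(1-t_0)\log Q(b,g). \tag{27}
$$

The function (27) is strictly concave, and its score equations are

$$
\frac{pe^b}{1-p+pe^b}=\frac p{1-t_0},\qquad
\frac{w_1e^g+v_*w_{v_*}e^{v_*g}}{w_1e^g+w_{v_*}e^{v_*g}}=\frac2{1-t_0}.
$$

Since $p<1-t_0<1$, the right-hand sides lie in $(0,1)$ and $(1,v_*)$, respectively. Both equations thus have solutions, and the first gives

$$
e^b=\frac{1-p}{1-p-t_0}.
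$$

The three limits, in $K$, $h$ and $y$, are each uniform on compact sets. A diagonal choice therefore gives a sequence of designs whose criteria (23), after positive rescaling and the addition of constants, converge to (27). These criteria eventually have unique maximizers, which converge to the maximizer of (27). This proves (10).

As $t_0$ ranges over $(0,1-p)$, the limit of $\beta^*-\beta$ ranges over $(0,\infty)$. Choosing it equal to $(r-1)\beta$ proves (d).
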